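# Levels in Monge matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every level of an $m\times n$ Monge matrix with integer entries of absolute value at most $W$ has complexity $O(n(mnW)^{\varepsilon})$, for each $\varepsilon>0$. Consequently, arrangements of approaching pseudolines on a grid of polynomial size have levels of almost linear complexity, a statement that fails for general pseudolines. As an application, the $k$th smallest entry of every row of an $n\times n$ Monge matrix with polynomially bounded integer entries can be found deterministically in time $n^{1+o(1)}$.

## 1. Introduction

A classical algorithm of Aggarwal, Klawe, Moran, Shor and Wilber [2] finds the smallest entry in every row of an $n\times n$ Monge matrix in time $O(n)$. The problem of finding the $k$th smallest entry in every row, for example the median, was studied by Kravets and Park [11] and by Agarwal and Sen [1]. The best bound known to us for general $k$ is Chan's $O(n^{6/5}\operatorname{polylog} n)$ expected time [5]. All of these algorithms work for the larger class of totally monotone matrices.

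Behind the selection problem lies the $k$-level problem. The columns of a matrix, regarded as functions of the row index, form an arrangement of curves, and one asks how often the set of the $k$ lowest curves can change. Dey's bound $O(n^{4/3})$ for lines [6] extends to pseudolines [14]. For straight lines, Gu [8] has announced the bound $n^{1+o(1)}$; we know of this work through [10]. For pseudolines, Holmsen and Lee [10] have constructed levels of complexity $\Omega(n^{1.27})$. Monge matrices lie between these two cases. They correspond to the *approaching* pseudolines of Felsner, Pilz and Schnider [7], for which the difference of any two curves is monotone.

In this paper, we prove that Monge matrices with polynomially bounded integer entries have levels of complexity $n^{1+o(1)}$ (Theorem 4.3.2). For such matrices, this determines the exponent of the row selection problem (Theorem 5.1.1). Our bound contains a factor $W^\varepsilon$, where $W$ bounds the entries. We have not removed this factor, so the case of arbitrary real entries remains open, and our theorem does not contain Gu's.

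In §3, we show that a level of high complexity gives rise to a random entry of the matrix whose row and column both "branch" at most scales. In §4, we show that no such random entry exists. The branching forces the height of the entry to be almost invariant under certain translations, and this produces more entropy than the level can carry. Applications are given in §5.

Deducing local uniformity from approximate translation invariance is an idea familiar from Hochman's inverse theorem [9], and our strategy is close in spirit to Orponen's work on projections of Ahlfors regular sets [13]. We use no results from these papers. Apart from standard facts about entropy, the proof is self-contained.

## 2. Preliminaries

### 2.1 Basic terminology and notation

Logarithms are to base $2$. Let $M=(M(t,i))$ be a real matrix, where $0\le t\le m$ and $0\le i\le n$. We think of $M(t,i)$ as the *height* of column $i$ at *time* $t$. A *box* is a product $D=[t,t')\times[i,i')$ of intervals of integers, and its *mass* is
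$$\mu(D)=M(t',i')-M(t',i)-M(t,i')+M(t,i).$$
Mass is additive. The matrix is *Monge* if all masses are nonnegative. (Reversing the columns gives the opposite sign convention.)

We call $M$ *normalized* if every nonempty box has mass at least $1$ and the entries in each row are distinct. We then write $P=\mu([0,m)\times[0,n))$, so that $P\ge mn$. Column $n$ serves only to define masses.

A *level* is given by integers $k(t)\in[0,n]$, for $0\le t\le m$. Let $A(t)$ consist of the $k(t)$ lowest of the columns $0,\dots,n-1$ at time $t$, with ties broken by index. The *complexity* and the *variation* of the level are
$$T=\sum_t|A(t+1)\,\triangle\,A(t)|\qquad\text{and}\qquad V=\sum_t|k(t+1)-k(t)|.$$
The usual $k$-level has $V=0$.

For random variables $Z$ and $F$ with finitely many values, $\Pr(Z\mid F)$ denotes the random variable that equals $\Pr(Z=z\mid F=f)$ when $Z=z$ and $F=f$. We write $\mathbf E$ for expectation and $H$ for entropy.

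**Lemma 2.1.1.** *Let $\eta>0$. Each of the following inequalities fails with probability at most $\eta$.*

(a) *$\Pr(Z\mid F')\le\Pr(Z\mid F)/\eta$, if $F'$ is a function of $F$.*

(b) *$\Pr(Z\mid F)\ge\eta/r$, if $Z$ takes at most $r$ values for each value of $F$.*

(c) *$\mu(Z)/\mu(F)\le\Pr(Z\mid F)/\eta$, if $F$ is a box of positive mass and $Z$ belongs to a partition of $F$ into boxes that is determined by $F$.*

*Proof.* If $\nu\ge0$ and $\sum_z\nu(z,f)\le1$ for all $f$, then $\nu(Z,F)/\Pr(Z\mid F)$ has expectation at most $1$. Apply Markov's inequality with the three evident choices of $\nu$. ∎

### 2.2 Steady sequences

**Definition 2.2.1.** A sequence of $L$ nonnegative numbers is *$(c,\delta,q)$-steady* if all but at most $\delta L$ of its runs of $q$ consecutive terms have sum at least $cq$.

**Remark 2.2.2.** Such a sequence is $(c/2,4\delta,s)$-steady for every $s\ge4q$. Indeed, at most $4\delta L$ runs of length $s$ contain more than $s/4$ exceptional runs of length $q$. Each of the others contains at least $s/2$ unexceptional ones, and so has sum at least $cs/2$.

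**Lemma 2.2.3.** *Let $0<c<1$, let $\delta>0$, let $f:\mathbb N\to\mathbb N$, and let $L$ be sufficiently large in terms of these. For $0\le j<L$, let $z_j\in[0,1]$ be random variables with $\mathbf E\sum z_j\ge cL$, and let $h_j\ge0$ be numbers with $\sum h_j\le L$. Then there are an integer $q$ and an interval $J\subseteq[0,L)$ such that*

(i) *$|J|\ge f(q)$ and $\sum_{j\in J}h_j\le32|J|/c$;*

(ii) *with probability at least $c/8$, the sequence $(z_j)_{j\in J}$ has sum at least $c|J|/2$ and is $(c/8,\delta,q)$-steady.*

*Proof.* Take $r$ large in terms of $c$ and $\delta$. Put $q_0=1$, and for $e<r$ let $q_{e+1}\ge f(8q_e)$ be a multiple of $q_e$. After discarding fewer than $q_r$ terms, we may suppose that $q_r$ divides $L$, that the $z_j$ have mean at least $3c/4$, and that the $h_j$ have mean at most $2$.

Let $z^{(e)}$ be obtained by averaging $z$ over consecutive blocks of length $q_e$. The differences $z^{(e)}-z^{(e+1)}$ are orthogonal, so one of them has mean square at most $1/r$. For this $e$, choose a block $J$ of length $q_{e+1}$ uniformly at random.

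With probability at least $c/4$, the average of $z$ on $J$ is at least $c/2$. The bound on $\sum_J h_j$ fails with probability at most $c/16$. If $r$ is large, then with probability at least $1-c/16$ there are at most $\delta|J|/4$ positions of $J$ at which $|z^{(e)}-z^{(e+1)}|>c/4$. Hence some $J$ satisfies all three conditions with probability at least $c/8$.

Put $q=8q_e$. When the three conditions hold, at most $\delta|J|$ runs of length $q$ contain more than $q/4$ of the deviating positions. In any other run, at least $q/2$ positions lie in complete blocks of average at least $c/4$. This gives (ii). ∎

## 3. Levels of high complexity

Throughout this section and §§4.1–4.2, all matrices are normalized Monge matrices.

### 3.1 Splitting a level

**Definition 3.1.1.** A *piece* consists of a box $D=I\times X$ with $I=[t^-,t^+)$, a set $S\subseteq X$ of $u$ columns, and integers $k(t)\in[0,u]$ for $t^-\le t\le t^+$. We let $A(t)$ be the set of the $k(t)$ lowest members of $S$, and define $T$ and $V$ as before. The piece is *tight* if the heights $M(t^-,i)$, for $i\in S$, lie in an interval of length $4\mu(D)$.

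A partition of $I$ into intervals splits a piece *by time*, and both $T$ and $V$ are additive under this operation. A partition of $X$ into intervals splits it *by columns*: the part $X'$ receives the set $S\cap X'$ and the integers $|A(t)\cap X'|$. Again $T$ is additive. The next result is a form of Lovász's lemma [12].

**Lemma 3.1.2.** *Each piece obtained by splitting by columns has variation at most $2u+4V$.*

*Proof.* Let $Y$ be an initial segment of $X$, and put $g(t)=|A(t)\cap Y|$. A column in $Y$ that is below a column outside $Y$ stays below it. Thus, for fixed $k$, the number of members of $Y$ among the $k$ lowest members of $S$ cannot decrease. It follows that $g(t+1)-g(t)\ge-|k(t+1)-k(t)|$, so $g$ has total variation at most $u+2V$. The function $|A(t)\cap X'|$ is a difference of two such functions. ∎

**Lemma 3.1.3.** *A piece can be replaced by three pieces on the same box, whose sets of columns are subsets of $S$, whose variations are at most $V$, and whose complexities have sum at least $T$. Two of them are tight, and the third has at most $V$ columns.*

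*Proof.* We may assume $u>0$. Write $\lambda=\mu(D)$ and $y_i=M(t^-,i)$. Two columns with $|y_i-y_j|>\lambda$ keep their order throughout the piece. Let $k^-$ and $k^+$ be the extreme values of $k(t)$. Among the $y_i$ with $i\in S$, let $y^-$ have rank $\max(k^-,1)$ and let $y^+$ have rank $\min(k^++1,u)$. Put
$$S^\pm=\{i\in S:|y_i-y^\pm|\le2\lambda\},\qquad S^0=\{i\in S:y^-<y_i<y^+\}.$$
Then $|S^0|\le k^+-k^-\le V$. Each of these sets $S'$ is an interval in the initial order of $S$. If $d$ members of $S$ lie initially below $S'$, give $S'$ the level $k(t)-d$, truncated to $[0,|S'|]$. Its variation is at most $V$.

A column $i$ that enters or leaves $A(t)$ satisfies $y^--\lambda\le y_i\le y^++\lambda$. Hence one of the three sets $S'$ contains every $j\in S$ with $|y_j-y_i|\le\lambda$. At all times, the rank of $i$ in $S$ is then $d$ plus its rank in $S'$. So $i$ contributes equally to the complexities of the two pieces. ∎

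**Remark 3.1.4.** The level assigned to $S^0$ takes the value $0$ when $k(t)=k^-$ and the value $|S^0|$ when $k(t)=k^+$. Its own variation is therefore at least $|S^0|$. Thus each of the three new pieces either is tight or satisfies $u\le V$.

### 3.2 Branching systems

**Definition 3.2.1.** A *$(c,Q,\delta,q)$-system of length $L$* consists of a matrix, a random pair $(t,i)\in[0,m)\times[0,n)$, and partitions of $[0,m)$ and of $[0,n)$ into intervals, indexed by $0\le j\le L$. Each interval with index $j$ is a union of at most $Q$ intervals with index $j+1$. Writing $I_j\ni t$ and $X_j\ni i$ for the intervals with index $j$, and $D_j=I_j\times X_j$, we require the following.

(B1) There is a set $\mathcal R\subseteq[0,L)$ whose indicator is $(c,\delta,s)$-steady for all $s\ge q$. For $j\in\mathcal R$, conditionally on any value of $D_j$, no value of $X_{j+1}$ has probability greater than $1/2$, and $M(\min I_j,i)$ is confined to an interval of length $4\mu(D_j)$.

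(B2) On an event $\Omega$ of probability at least $c$, the sequence $\iota_j=-\log\Pr(I_{j+1}\mid I_j,i)$ is $(c,\delta,s)$-steady for all $s\ge q$.

(B3) $\mathbf E\log(\mu(D_0)/\mu(D_L))\le L/c$.

**Proposition 3.2.2.** *Let $\varepsilon>0$, and suppose that there are levels with $T\ge(n+V)P^\varepsilon$ and $P$ arbitrarily large. Then there exist $c\in(0,1)$ and $Q\ge2$ with the following property. For every $\delta>0$ and $f:\mathbb N\to\mathbb N$ there is, for some $q$, a $(c,Q,\delta,q)$-system of length at least $f(q)$.*

*Proof.* Fix an integer $p\ge16/\varepsilon$, let $C$ be an integer that is large in terms of $\varepsilon$, and put $Q=C^p$. The positive constants $c_1,c_2$ below depend only on $\varepsilon$.

*Step 1. A tree of pieces.* Apply Lemma 3.1.3 to the given level to obtain three roots. A piece with $|I|=1$ or $|X|=1$ is a leaf. Any other piece is split by time into $\min(C,|I|)$ parts if $u\le V$, and by columns into $\min(Q,|X|)$ parts if $u>V$. Intervals are divided as evenly as possible, by a fixed rule. Applying Lemma 3.1.3 to each part gives the children. By Remark 3.1.4, every piece that is split by columns is tight.

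A branch contains at most $\log P/\log C+1$ time steps and at most $\log P/\log Q+1$ column steps. Give a piece the weight $w=V+u/C$. A leaf satisfies $T\le u+V\le Cw$, so the leaves have total weight at least $1/C$ times the complexity of the given level.

We now pass to a uniform subtree, as in [4]. By pigeonholing, retain only leaves whose weights are positive and agree within a factor of $2$, and whose branches make the same sequence of choices: time or column step, and $S^-$, $S^0$ or $S^+$. Let $L_0$ be their depth. Then work upwards. At each depth, sort the nodes by their number of retained children, rounded down to a power of $2$; keep the class carrying the most leaves, and delete surplus children.

Every node at depth $j$ now has the same number $d_j$ of children. Nodes at the same depth have distinct boxes, whose sides come from common partitions. We have lost a factor $O(\log Q)$ in leaf weight per step, and a further factor $O(\log^2P)$. For $C$ and then $P$ large, the total loss is at most $P^{\varepsilon/8}$.

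Let $D_j$ be the box of a uniformly random node at depth $j$, let $w_j$ be its weight, and put
$$\phi_j=H(D_j)+\mathbf E\log w_j.$$
Then $\phi_{L_0}-\phi_0\ge\frac34\varepsilon\log P$. At a time step, the retained children of a node have total weight at most $V+u\le2w$, so $\phi_{j+1}\le\phi_j+1$ by concavity. At a column step, each child has weight at most $3Cw$ by Lemma 3.1.2, so $\phi_{j+1}\le\phi_j+\log(3Cd_j)$.

Define $g_j$ by subtracting from $\phi_{j+1}-\phi_j$ the number $1$ at time steps and the number $\log 3C$ at column steps. By the choice of $p$ and $C$, we have $\sum g_j\ge\frac12\varepsilon\log P$. Also $g_j\le\log Q$, so $L_0$ is comparable to $\log P$. Let $\mathcal R$ be the set of column steps with $d_j\ge2$. Then $g_j>0$ only if $j\in\mathcal R$.

*Step 2. Branching of the column.* Let $r_j$ be the amount by which the running maximum of the partial sums of $g$ increases at step $j$. Then $0\le r_j\le\max(g_j,0)$ and $\sum r_j\ge\sum g_j$. Put $b_j=\mathbf E\log\mu(D_j)-\mathbf E\log\mu(D_{j+1})$, so that $b_j\ge0$ and $\sum b_j\le\log P$.

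Apply Lemma 2.2.3 with $z_j=r_j/\log Q$ and with $h_j$ a constant multiple of $b_j$. Let $j_0$ and $j_1$ be the first and last indices of the resulting interval $J$ at which $r_j>0$. Both lie in $\mathcal R$. The number $L_1=j_1-j_0$ is at least a constant fraction of $|J|$, and
$$\phi_{j_1}-\phi_{j_0}\ \ge\sum_{j_0\le j<j_1}g_j\ \ge\ \sum_{j\in J}r_j-\log Q.$$
Thus, for any prescribed $\delta_1$ and $f_1$, we can arrange the following for some $q_1$: the length $L_1$ is at least $f_1(q_1)$, the indicator of $\mathcal R$ is $(c_1,\delta_1,q_1)$-steady on $[j_0,j_1)$, the $b_j$ have sum at most $L_1/c_1$ there, and $\phi_{j_1}-\phi_{j_0}\ge c_1L_1$.

*Step 3. Branching of the time.* Choose a node at depth $j_1$ uniformly. Let $i$ be uniform in its set of columns, and let $t$ be its initial time. For $j\in\mathcal R\cap[j_0,j_1)$, the two conditional requirements of (B1) hold, since $i$ belongs to the set of columns of every ancestor.

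We have $u\ge w/2$ at depth $j_1$ and $u\le Cw$ at depth $j_0$. Since $i$ determines each $X_j$,
$$\mathbf E\sum_{j_0\le j<j_1}\iota_j=H(D_{j_1},i)-H(D_{j_0},i)\ge c_1L_1-\log2C.$$
By Lemma 2.1.1(b), $\iota_j$ exceeds $\log Q+x$ with probability at most $2^{-x}$. We can therefore truncate the $\iota_j$ at a constant and keep the expected sum above $c_1L_1/2$.

Apply Lemma 2.2.3 to the truncated sequence, scaled into $[0,1]$. Take $h_j=\frac12(c_1b_j+\chi_j/\delta_1)$, where $\chi_j$ indicates that an exceptional run of length $q_1$ for $\mathcal R$ starts at $j$. Use the function $q_2\mapsto f(4\max(q_1,q_2))$ and the tolerance $\delta/4$. The lemma applies if $f_1$ was chosen to grow fast enough.

On the resulting interval, (B3) holds with a constant $c_2$, and the indicator of $\mathcal R$ is $(c_1,\delta_1/c_2,q_1)$-steady. With probability at least $c_2$, the sequence $(\iota_j)$ is $(c_2,\delta/4,q_2)$-steady there. Take $\delta_1=c_2\delta/4$ and $q=4\max(q_1,q_2)$. After renumbering, Remark 2.2.2 gives the required system. ∎

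## 4. The length of a branching system

### 4.1 Offsets and cells

Fix $c\in(0,1)$ and $Q\ge2$, and let $\eta>0$ be small in terms of them. Consider a $(c,Q,\eta,q)$-system of length $L$. Increasing $q$ preserves the definition, so we may assume that $q\ge100/c^2$ and $2^{-cq/4}\le\eta^2/25$. Put
$$N=Q^{2q},\qquad\Lambda=2^{2+q/(c\eta)},\qquad\theta=\frac1{6N\Lambda},\qquad K=\frac N\eta .$$
Choose $s\ge q$ with $2^{-cs/2}\le\eta\theta/(2K)$. Then take $\gamma>0$ sufficiently small, and an integer $\ell\ge2s$ sufficiently large. Finally, suppose that $L$ is large in terms of all these constants. None of the thresholds will depend on the matrix.

Write $t_b=\min I_b$ and $x_a=\min X_a$, and define
$$D_{a,b}=I_b\times X_a,\qquad\lambda_{a,b}=\mu(D_{a,b}),\qquad U_a=M(t,i)-M(t,x_a),\qquad Y_b=M(t_b,i).$$
These are related by
$$U_a=Y_b-M(t_b,x_a)+\mu([t_b,t)\times[x_a,i)).\tag{1}$$

Translate the dyadic intervals of $\mathbb R$ by a random number $\sigma$, uniform modulo a power of $2$ exceeding $2KP$. Let $[y]_\rho$ be the translated dyadic interval, or *cell*, that contains $y$ and has length in $[\rho,2\rho)$. Put
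$$F_{a,b}=\bigl(D_{a,b},[U_a]_{K\lambda_{a,b}}\bigr),\qquad G_{a,b}=\bigl(D_{a,b},[Y_b]_{K\lambda_{a,b}}\bigr).$$
Then $F_{a,b+1}$ determines $F_{a,b}$, and $G_{a+1,b}$ determines $G_{a,b}$.

Let $j^*=\max\mathcal R$ and $L'=j^*-3\ell$. Steadiness gives $L'\ge L/3$. Choose $(a,b)$ uniformly subject to $0\le b<L'$ and $0\le a-b<\ell$, with $(a,b)$, $\sigma$ and $(t,i)$ independent. Conditional probabilities always refer to the law of $(t,i)$, with $a,b,\sigma$ fixed. We say that a statement holds *usually* if the probability that $\Omega$ occurs and the statement fails is $O(\eta)$, with an absolute implied constant. We often omit the subscripts $a$ and $b$.

**Lemma 4.1.1.**

(i) *If $j\in\mathcal R$ and $j\ge a\ge b$, then, given $D_j$, the offset $U_a$ is confined to an interval of length $5\lambda_{a,b}$.*

(ii) *Let $Z$ be the part containing $U$ in a partition of $\mathbb R$, determined by $D$, into intervals of length at least $\lambda$. (The trivial partition is allowed.) For $r\in\{q,s\}$, usually $\Pr(X_{a+r}\mid D,Z)\le2^{-cr/2}$.*

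(iii) *For $r\in\{q,s\}$, usually $\Pr(I_{b+r}\mid D)$ and $\Pr(I_{b+r}\mid G)$ are at most $2^{-cr/2}$.*

(iv) *Usually $\lambda_{a+q,b+q}\ge4\lambda/\Lambda$.*

*Proof.* Part (i) follows from (B1) and from (1) with $j$ in place of $b$.

For (ii), outside an event of probability $3\eta$, the interval $[a,a+r)$ contains at least $cr$ members of $\mathcal R$. Let $j$ be the first, and condition on $D_j$. By (B1), each value of $X_{a+r}$ then has probability at most $2^{-cr}$. By (i), $Z$ takes at most seven values. For each of these, at most $2^{cr/2}$ values of $X_{a+r}$ violate the asserted inequality. It therefore fails with probability at most $7\cdot2^{-cr/2}$.

For (iii), (B2) shows that usually $\Pr(I_{b+r}\mid I_b,i)\le2^{-cr}$. Both $D$ and $G$ are functions of $(I_b,i)$, so Lemma 2.1.1(a) applies.

For (iv), telescoping and (B3) show that $\log(\lambda_{a,b}/\lambda_{a+q,b+q})$ has mean at most $3q/c$. Apply Markov's inequality. ∎

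Call two variables *$\gamma$-independent* if their joint law is within $\gamma$ of the product of their laws in the $\ell^1$ norm.

**Lemma 4.1.2.** *Usually, $X_{a+s}$ and $F_{a,b+s}$ are $\gamma$-independent given the observed value of $F_{a,b}$, and $I_{b+s}$ and $G_{a+s,b}$ are $\gamma$-independent given the observed value of $G_{a,b}$.*

*Proof.* The conditional mutual information of the first pair is
$$H(X_{a+s}\mid F_{a,b})-H(X_{a+s}\mid F_{a,b+s}).$$
For fixed $a$, these entropies decrease in $b$ and are at most $s\log Q$. The differences therefore have sum at most $s^2\log Q$, and their mean over $(a,b)$ is at most $2s^2\log Q/\ell$. The same argument with $b$ fixed treats the second pair. For $\ell$ large, the inequalities of Markov and Pinsker finish the proof. ∎

### 4.2 Translation invariance

Let $p_{a,b}(\rho)$ be the probability, under the law of $U_a$ given $D_{a,b}$, of the closed interval of radius $\rho$ about the observed value of $U_a$.

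**Proposition 4.2.1.** *Usually, for all $\rho\in[5\lambda,N\lambda]$,*
$$p(\rho)\ge\frac{\eta\rho}{25\lambda}\,p(5\lambda).$$

*Proof.* Let $\xi$ and $\tau$ be the observed values of $X_{a+s}$ and $I_{b+s}$. Let $\alpha$ be the law of $X_{a+s}$ given $F$, and let $\beta$ be the law of $I_{b+s}$ given $G$. Put $\zeta=\eta Q^{-s}$.

*Step 1. A rectangle of usable values.* Call a value $\xi'$ *usable* if $\alpha(\xi')\ge\zeta$ and $\mu(I_b\times\xi')\le\theta\lambda/(2K)$. Call a value $\tau'$ *usable* if $\beta(\tau')\ge\zeta$ and $\mu(\tau'\times X_a)\le\theta\lambda/(2K)$. By Lemmas 2.1.1(b),(c) and 4.1.1(ii),(iii), usually $\xi$ and $\tau$ are usable.

Given $F$, consider the leftmost and rightmost values of $X_{a+q}$ that contain a usable $\xi'$. The event that $X_{a+q}$ is one of these and that $\Pr(X_{a+q}\mid F)\le\eta$ has probability at most $2\eta$. By Lemma 4.1.1(ii), there are thus usually usable values on both sides of $X_{a+q}$. Likewise, there are usually usable values on both sides of $I_{b+q}$.

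The left endpoints of these four intervals span a box containing $D_{a+q,b+q}$. The point $(\min\tau,\min\xi)$ divides this box into four. By Lemma 4.1.1(iv), there are therefore usable $\xi'$ and $\tau'$ such that the box with opposite corners $(\min\tau,\min\xi)$ and $(\min\tau',\min\xi')$ has mass between $\lambda/\Lambda$ and $\lambda$.

We record two further facts. First, by the randomness of $\sigma$, usually $U$ and $Y$ are at distance at least $2N\lambda$ from the ends of their cells in $F$ and $G$. Second, put $J_0=[U]_\lambda$ and
$$\nu_{\xi,\tau}(J)=\Pr(X_{a+s}=\xi,\ I_{b+s}=\tau,\ U\in J\mid D),\qquad \omega=\max\{\Pr(F\mid D),\Pr(G\mid D)\}.$$
Given either $F$ or $G$, the triple $(\xi,\tau,J_0)$ takes at most $4KQ^{2s}$ values, by (1). Lemma 2.1.1(b) shows that usually
$$\nu_{\xi,\tau}(J_0)\ge\eta\omega/(4KQ^{2s}).\tag{2}$$

*Step 2. Transport around the rectangle.* Write $J^{+r}$ for the interval $J$ extended by $r\theta\lambda$ at both ends. On the event $I_{b+s}=\tau$, the variable $F_{a,b+s}$ locates $U$ in a cell of length at most $\theta\lambda$. Covering $J$ by such cells and applying Lemma 4.1.2 gives
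$$\nu_{\xi',\tau}(J^{+1})\ge\frac{\alpha(\xi')}{\alpha(\xi)}\,\nu_{\xi,\tau}(J)-\frac{2\gamma\omega}{\zeta}.\tag{3}$$

Put $e(\xi,\tau)=\mu([t_b,\min\tau)\times[x_a,\min\xi))-M(t_b,x_a)$. By (1), on a pair of usable values we have $0\le U-Y-e(\xi,\tau)\le\theta\lambda$. The same covering argument, applied to $Y$ and $G$, therefore gives
$$\nu_{\xi,\tau'}\bigl(J^{+2}+e(\xi,\tau')-e(\xi,\tau)\bigr)\ge\frac{\beta(\tau')}{\beta(\tau)}\,\nu_{\xi,\tau}(J)-\frac{2\gamma\omega}{\zeta}.\tag{4}$$
Both inequalities hold for any usable values, and for any $J$ lying within $(N+10)\lambda$ of the observed $U$. This restriction keeps all the relevant intervals inside the cells of $F$ and $G$.

Apply (3) and (4) alternately along the circuit
$$(\xi,\tau)\to(\xi',\tau)\to(\xi',\tau')\to(\xi,\tau')\to(\xi,\tau).$$
The four ratios cancel, and we obtain
$$\nu_{\xi,\tau}(J^{+6}+\Delta)\ge\nu_{\xi,\tau}(J)-8\gamma\omega\zeta^{-4},$$
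where $\Delta=e(\xi',\tau')-e(\xi',\tau)+e(\xi,\tau)-e(\xi,\tau')$. Up to sign, $\Delta$ is the mass of the box found in Step 1. Hence $\lambda/\Lambda\le|\Delta|\le\lambda$.

Starting from $J_0$, go round the circuit $h$ times, where $h|\Delta|\le N\lambda$. Since $h\le N\Lambda$, the interval grows by at most $\lambda$ at each end. By (2), the accumulated error is at most $\frac12\nu_{\xi,\tau}(J_0)$ if $\gamma$ is small enough. Choose values of $h$, beginning with $0$, whose successive displacements differ by between $4\lambda$ and $5\lambda$. The resulting intervals are disjoint. For $y\in J_0$ and $5\lambda\le\rho\le N\lambda$, at least $(\rho-3\lambda)/(5\lambda)$ of them lie within $\rho$ of $y$. Thus
$$\nu_{\xi,\tau}([y-\rho,y+\rho])\ge\frac{\rho}{25\lambda}\,\nu_{\xi,\tau}(J_0).\tag{5}$$

*Step 3. Summation.* Call a triple $(\xi,\tau,J_0)$ *flat* if (5) holds for all such $y$ and $\rho$. We have shown that the observed triple is usually flat. Let $\varphi(J_0)$ be the total probability, given $D$, of the flat triples with last entry $J_0$. Summing (5) gives $p(\rho)\ge\rho\,\varphi(J_0)/(25\lambda)$.

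The $5\lambda$-neighbourhoods of the cells $J_0$ have bounded overlap. So the cells for which $\varphi(J_0)$ is less than $\eta$ times the conditional probability of their neighbourhood have $\sum\varphi(J_0)=O(\eta)$. Hence usually $\varphi(J_0)\ge\eta\,p(5\lambda)$. ∎

Define $v_{a,b}=-\log p_{a,b}(5\lambda_{a,b})\ge0$ and $\pi=\Pr(D_{a+q,b+q}\mid D_{a,b})$.

**Proposition 4.2.2.** *The increment $v_{a+q,b+q}-v_{a,b}$ is always at least $\log\pi$, and is usually at least $cq/4$.*

*Proof.* Use primes for objects with indices $(a+q,b+q)$. Given $D'$, the difference $U-U'=M(t,x_{a+q})-M(t,x_a)$ varies by at most
$$\mu(I_{b+q}\times[x_a,x_{a+q}))\le\lambda-\lambda'.$$
Therefore $p(5\lambda)\ge\pi\,p'(5\lambda')$, which is the first assertion.

Put $\rho=\eta\lambda'/\pi$. Usually $\rho\le\lambda$ and $\rho\le N\lambda'$, by Lemma 2.1.1(c),(b), and $\rho\ge5\lambda'$, by Lemma 4.1.1(ii). The law of $(a+q,b+q)$ is within $O(q/L)$ of that of $(a,b)$, so Proposition 4.2.1 also applies to the primed objects. Usually, then,
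$$\pi\,p'(\rho)\ge\frac{\eta^2}{25}\,p'(5\lambda').$$

There are five partitions of $\mathbb R$ into half-open intervals of length $5\lambda$ with endpoints in $\lambda\mathbb Z$. In one of them, the part $Z$ containing $U$ contains $[U-2\lambda,U+2\lambda]$. Applying Lemma 4.1.1(ii) to all five partitions, we usually have
$$\pi\,p'(\rho)\le\Pr(D',Z\mid D)\le\Pr(X_{a+q}\mid D,Z)\Pr(Z\mid D)\le2^{-cq/2}p(5\lambda).$$
Since $\eta^2/25\ge2^{-cq/4}$, the second assertion follows. ∎

### 4.3 The bound on levels

**Proposition 4.3.1.** *For every $c\in(0,1)$ and $Q\ge2$ there is an $\eta>0$ such that, for each $q$, the lengths of $(c,Q,\eta,q)$-systems are bounded.*

*Proof.* We estimate $\mathbf E[\mathbf 1_\Omega(v_{a+q,b+q}-v_{a,b})]$ in two ways.

By Lemma 2.1.1(b), the positive part of $-\log\pi-\log N$ has expectation at most $2$. Proposition 4.2.2 thus gives the lower bound
$$(c-O(\eta))\,cq/4-O(\eta)\,q\log Q-2.$$
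This is at least $1$ when $\eta$ is small in terms of $c$ and $Q$.

For fixed $a-b$, the sum of the increments over $0\le b<L'$ telescopes. It is at most the sum of the $q$ terms $v_{a,b}$ with $L'\le b<L'+q$. For these terms, Lemma 4.1.1(i) gives $p_{a,b}(5\lambda_{a,b})\ge\Pr(D_{j^*}\mid D_{a,b})$, and so
$$\mathbf E\,v_{a,b}\le H(D_{j^*}\mid D_{a,b})\le6\ell\log Q.$$
The expectation is therefore at most $6q\ell\log Q/L'$. For large $L$, this is less than $1$, a contradiction. ∎

**Theorem 4.3.2.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that the following hold.*

(a) *Every level of a normalized Monge matrix satisfies $T\le C_\varepsilon(n+V)P^\varepsilon$.*

(b) *Every level of a Monge matrix with integer entries in $[-W,W]$, where $W\ge1$, satisfies $T\le C_\varepsilon(n+V)(mnW)^\varepsilon$.*

*Proof.* Since $T\le mn\le P$, a failure of (a) would provide the hypothesis of Proposition 3.2.2. Apply that proposition with $\delta=\eta$ and with $f(q)$ exceeding the bound of Proposition 4.3.1. This is a contradiction.

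For (b), let the auxiliary column $n$ be a copy of column $n-1$, and replace $M(t,i)$ by
$$(m+2)(n+1)M(t,i)+(t+1)i.$$
The sets $A(t)$ are unchanged. The new matrix is normalized, with $P\le25mnW$, so (a) applies. ∎

## 5. Applications

### 5.1 Row selection

We assume that entries can be read and compared in constant time.

**Theorem 5.1.1.** *Given $k$ and an $m\times n$ Monge matrix with integer entries in $[-W,W]$, a deterministic algorithm finds the $k$th smallest entry of every row in time $O(m+n(mnW)^\varepsilon)$, for every $\varepsilon>0$.*

*Proof.* We use kinetic tournaments [3]. Keep two balanced binary trees whose leaves are the columns in their natural order. In the first, each node stores the highest member of $A$ below it. In the second, each node stores the lowest nonmember. At each node, binary search finds the next time at which the comparison between the winners of its two children changes. These times are kept in a priority queue.

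To advance by one row, repair the nodes that are due, together with their ancestors, from the bottom up. Then, while the highest member of $A$ is above the lowest nonmember, exchange the two. Each exchange removes a column that is not among the $k$ lowest and inserts one that is. There are thus $T/2$ exchanges in all. After the exchanges, the root of the first tree holds the required entry.

Consider a node during a period in which no exchange involves a leaf below it. By the Monge property, the height of the winner on its right minus the height of the winner on its left is nondecreasing. So the winning side changes at most once in that period, and there are $O((n+T)\log n)$ changes of side in total. Every node repaired when advancing a row lies on the path to the root from a node at which the side changes. The running time is therefore $O(m+(n+T)\log^3(mn))$. Now apply Theorem 4.3.2(b) with $V=0$. ∎

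For $m=n$ and $W=n^{O(1)}$, the running time is $n^{1+o(1)}$. The exponent is optimal, since there are $n$ outputs.

### 5.2 Approaching pseudolines

**Corollary 5.2.1.** *Let $f_0,\dots,f_{n-1}:[0,B]\to[0,B]$, where $B$ is a positive integer, take integer values at integers and be linear between consecutive integers. Suppose that $f_j-f_i$ is nondecreasing for $i<j$, that any two graphs meet at most once, and that no three are concurrent. Then, for each $k$, the number of crossings with exactly $k-1$ graphs below them is $O(n(nB)^\varepsilon)$.*

*Proof.* The abscissae of the crossings are rationals with denominator at most $2B$, so distinct ones differ by at least $1/(4B^2)$. Sample the functions at the multiples of $1/(8B^2)$ and multiply the values by $8B^2$. This gives an integer Monge matrix with a row strictly between any two of these abscissae. The crossings in question have distinct abscissae, and each of them changes the set of the $k$ lowest columns. Theorem 4.3.2(b) applies. ∎

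**Remark 5.2.2.** The Monge hypothesis cannot be weakened to the requirement that any two columns cross at most once. Take a wiring diagram of an arrangement from [10], and let $M(t,i)$ be the position of wire $i$ after $t$ crossings. Then $m\le n^2$ and $W\le n$, while the middle level has complexity $\Omega(n^{1.27})$.
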